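\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\termdefine}[1]{\textbf{#1}}

\begin{document}

\title[Hitting times for matchings in regular bipartite graphs]{The Exact Range of the Hitting Time Theorem for Perfect Matchings in Regular Bipartite Graphs}
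\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reveal the edges of a $k$-regular bipartite graph on $2n$ vertices in a random order. Glebov, Luria and Simkin proved that for $k=\omega(n/\log^{1/3}n)$, the edge that covers the last isolated vertex typically also completes a perfect matching. We determine exactly for which degrees this is true. For $k\ge2$, it holds for all such graphs if and only if
\[
n/k\le \log_2 n\cdot(\log_2\log n-\omega(1)).
\]

For every $k=\omega(\sqrt{n/\log n})$ we also find, up to a factor $1+o(1)$, the least sampling probability that preserves a perfect matching in all $k$-regular bipartite graphs. This closes the gap of order $\log^2n$ left by Goel, Kapralov and Khanna.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Erd\H{o}s and R\'enyi \cite{ER} showed that a random subgraph of $K_{n,n}$ acquires a perfect matching at the density at which it loses its isolated vertices. The strongest statements of this kind compare the exact moments at which the two events occur when edges are added one at a time (see \cite{Bol}). Such results are now known for several other host graphs, for instance for perfect matchings in high-dimensional product graphs \cite{DG} and for Hamilton cycles in pseudorandom graphs \cite{CCIW} and bipartite Dirac graphs \cite{Wang}. All of these hosts have good expansion.

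We assume only that the host $G$ is a $k$-regular bipartite graph on $2n$ vertices, where $k=k(n)$. Let $G(p)$ be the random subgraph that keeps each edge independently with probability $p$. In the \termdefine{random graph process} in $G$, the edges are inserted in a uniformly random order. Let $\tau_I$ be the first step at which no vertex is isolated, and let $\tau_M\ge\tau_I$ be the first step at which there is a perfect matching.

Goel, Kapralov and Khanna \cite[Theorems 2.1 and 4.1]{GKK} proved that $G(p)$ a.a.s.\footnote{Asymptotically almost surely, that is, with probability $1-o(1)$.} has a perfect matching when $p=Cn\log n/k^2$ for a large constant $C$. For $\sqrt{n/\log n}<k\le n/\log n$ they constructed graphs for which $p=o(n/(k^2\log n))$ is not enough. Glebov, Luria and Simkin \cite{GLS} proved that a.a.s.\ $\tau_M=\tau_I$ when $k=\omega(n/\log^{1/3}n)$. They also showed, by means of the construction in \cite{GKK}, that this fails for some graphs with $k=\Theta(n/(\log n\log\log n))$. We know of no later improvement to these bounds.

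Our main result gives the full range of degrees in which the two hitting times must agree.

\begin{thm}\label{thm:main}
Let $G$ be a $k$-regular bipartite graph on $2n$ vertices, where
\[
\frac nk\le\log_2n\cdot\left(\log_2\log n-\omega(1)\right).
\]
Then the random graph process in $G$ a.a.s.\ satisfies $\tau_M=\tau_I$.
\end{thm}

Throughout the paper we write
\[
\kappa=(\log2)^2=0.480\ldots,\qquad \Lambda(t)=t\exp\left(-\frac{\kappa n}{kt}\right).
\]
Thus Theorem \ref{thm:main} covers all $k\ge(\kappa+\eps)n/(\log n\log\log n)$, for any fixed $\eps>0$. Its proof also yields a statement with no restriction on the degree.

\begin{thm}\label{thm:sampling}
Let $G$ be a $k$-regular bipartite graph on $2n$ vertices. If $pk-\log n\to\infty$ and $\Lambda(pk)\to\infty$, then a.a.s.\ $G(p)$ has a perfect matching.
\end{thm}

The first condition is the usual one for excluding isolated vertices. The next proposition shows that the second condition, and the hypothesis of Theorem \ref{thm:main}, cannot be relaxed.

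\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item\label{itm:sharphit} Let $k\ge2$ and $n/k\ge\log_2n\cdot(\log_2\log n+c)$, where $c=c(n)$ is bounded from below. There are $k$-regular bipartite graphs on $2n$ vertices for which $\Prob[\tau_M>\tau_I]=\Omega(1)$. If $c\to\infty$, this probability is $1-o(1)$.
\item\label{itm:sharpp} Let $pk\to\infty$, $p=O(1/\log n)$ and $\Lambda(pk)=O(1)$. There are $k$-regular bipartite graphs $G$ on $2n$ vertices such that, with probability $\Omega(1)$, $G(p)$ has no perfect matching. If $\Lambda(pk)\to0$, this probability is $1-o(1)$.
\end{enumerate}
\end{prop}

In particular, we obtain the optimal rate in the sampling theorem of \cite{GKK}, including its leading constant.

\begin{cor}\label{cor:threshold}
Fix $\eps\in(0,1)$, let $k=\omega(\sqrt{n/\log n})$, and set
\[
p^*=\max\left\{\frac{\log n}{k},\ \frac{\kappa n}{k^2\log(2n/k)}\right\}.
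\]
\begin{itemize}
\item If $p\ge(1+\eps)p^*$, then for every $k$-regular bipartite graph $G$ on $2n$ vertices, a.a.s.\ $G(p)$ has a perfect matching.
\item If $p\le(1-\eps)p^*$, then for some such $G$, a.a.s.\ $G(p)$ has no perfect matching.
\end{itemize}
\end{cor}

The assumption on $k$ in the corollary says precisely that $p^*=o(1)$. The negative statements use the construction of \cite{GKK} with optimized parameters, and are proved in Appendix \ref{app:sharp}.

For the positive results, we view $G$ as a flow that sends $1/k$ along every edge from one side to the other. At most $n/k$ disjoint vertex sets can each have fewer than $k$ boundary edges, and we show that only such sets seriously impede the flow after sampling. Their effect is measured by an inequality for directed percolation (Lemma \ref{lem:percolation}), which is where $\kappa$ and $\Lambda$ come from.

Section \ref{ssec:notation} sets up the notation, and Section \ref{sec:percolation} contains the percolation inequality. Section \ref{sec:networks} extends it to networks with many sources and sinks. Section \ref{sec:subgraphs} analyzes violations of Hall's condition in graphs of large degree, and Section \ref{sec:proof} completes the proofs.

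\subsection{Notation}\label{ssec:notation}

Logarithms without a subscript are natural. Inequalities between asymptotic quantities are claimed only for large values of the parameter. When we distinguish between ranges of parameters, we tacitly pass to subsequences.

A \termdefine{network} $(V,f)$ is a finite set of nodes with a weight $f(u,v)\ge0$ on each ordered pair of distinct nodes. Write $f(A,B)=\sum_{u\in A,v\in B}f(u,v)$ for disjoint $A,B$, and set
\begin{align*}
f^+(U)&=f(U,V\setminus U), & f^-(U)&=f(V\setminus U,U),\\
\partial(U)&=f^+(U)+f^-(U), & b(U)&=f^+(U)-f^-(U).
\end{align*}
Note that $b(U)=\sum_{v\in U}b(v)$ and $\partial(U\sd U')\le\partial(U)+\partial(U')$. The network is \termdefine{integral} if every $b(v)$ is an integer. A nonempty set $U$ is \termdefine{light} if $\partial(U)<1$, and \termdefine{heavy} otherwise. When sets of nodes are contracted, parallel weights are added and loops are discarded.

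Let arcs from $u$ to $v$ arrive as a Poisson process of rate $f(u,v)$, independently for all pairs, and let $D_t$ be the directed multigraph of the arcs that arrive by time $t$. For a directed multigraph $D$, let $d_D^+(U)$ be the number of arcs leaving $U$. We call $U$ \termdefine{closed} in $D$ if $d_D^+(U)=0$, and \termdefine{deficient} in $D$ if $d_D^+(U)<b(U)$.

A $k$-regular bipartite graph $G$ with sides $X,Y$ becomes an integral network on $V=X\cup Y$ by setting $f(x,y)=1/k$ for each edge $xy$ with $x\in X$, and $f=0$ elsewhere. Then $b(U)=|U\cap X|-|U\cap Y|$, and $k\partial(U)$ is the number of edges with exactly one end in $U$. Let $G^t$ be the simple graph underlying $D_t$. It is distributed as $G(1-e^{-t/k})$, and as $t$ grows it runs through the random graph process in $G$. Let $T_I$ and $T_M$ be the times at which steps $\tau_I$ and $\tau_M$ occur.

A \termdefine{Hall set} of a spanning subgraph $H\subseteq G$ is a set $U$ with $b(U)>0$ such that $H$ has no edge between $U\cap X$ and $Y\setminus U$. By Hall's theorem, $H$ has a perfect matching unless it has a Hall set. Every Hall set of $G^t$ is deficient in $D_t$.

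We use Harris's inequality \cite{Harris}: decreasing events in a product space satisfy $\Prob[\bigcap A_i]\ge\prod\Prob[A_i]$. We also use the following consequence of Markov's inequality for a Poisson variable $\xi$ of mean $\mu$:
\begin{equation}\label{eq:poisson}
\Prob[\xi\le j]\le e^j\,\E e^{-\xi}\le e^{j-0.6\mu}.
\end{equation}

\section{A Percolation Lemma}\label{sec:percolation}

Let $\psi(x)=-\log(1-e^{-x})$ for $x>0$. The constant $\kappa$ enters through the following fact.

\begin{observation}\label{obs:kappa}
For all $x>0$ we have $x\psi(x)\le\kappa$.
\end{observation}

\begin{proof}
With $u=e^{-x}$, the left side is $\log u\cdot\log(1-u)$, which is symmetric about $u=1/2$. Its derivative has the sign of $(1-u)\log(1-u)-u\log u$. This expression is concave on $[0,1/2]$ and vanishes at both endpoints, so it is nonnegative there. The maximum is therefore at $u=1/2$.
\end{proof}

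\begin{lem}\label{lem:percolation}
Let $(V,\lambda)$ be a network with two distinguished nodes $s,z$ and at most $h$ others. Suppose that $\lambda^+(U)\ge t>0$ whenever $s\in U$ and $z\notin U$. Declare each pair $(u,v)$ open with probability $1-e^{-\lambda(u,v)}$, independently. Then
\[
\Prob[\text{there is no open directed path from $s$ to $z$}]\le\exp\left(-\frac t7e^{-\kappa h/t}\right).
\]
\end{lem}

\begin{proof}
By the max-flow min-cut theorem, $\lambda$ dominates an acyclic flow of value $t$ from $s$ to $z$. By monotonicity we may assume that $\lambda$ is this flow. Discard the nodes it does not visit, and label the rest $s=0,1,\ldots,j,j+1=z$ so that all flow goes from smaller to larger labels. Here $j\le h$. Let $\lambda_i>0$ be the flow through $i$, with $\lambda_0=\lambda_z=t$.

We define positive numbers recursively. Set $w_0=1/2$, and for $1\le i\le j+1$ let $g_i=\sum_{u<i}w_u\lambda(u,i)$. For $1\le i\le j$, define $g_i'$ and $w_i$ by
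\begin{equation}\label{eq:recursion}
1-e^{-g_i'}=(1-e^{-\lambda_i})(1-e^{-g_i}),\qquad w_i=g_i'/\lambda_i.
\end{equation}
By induction, $g_i'\le g_i\le\lambda_i/2$.

We first show that the probability in question is at most $e^{-g_z}$. Let $\xi_i$ be the indicator of an open path from $i$ to $z$, so that $\xi_z=1$. For $0\le i\le j$ put
\[
\rho_i=\sum_{v>i}\lambda(i,v)\xi_v\in[0,\lambda_i],\qquad M_i=\sum_{u\le i<v}w_u\lambda(u,v)\xi_v.
\]
Condition on the states of all pairs $(u,v)$ with $u>i$. This determines $\rho_i$ and $M_i$, and the conditional probability that $\xi_i=0$ is $e^{-\rho_i}$. For $i\ge1$ we have $M_{i-1}-M_i=g_i\xi_i-w_i\rho_i$, so the conditional expectation of $e^{M_i-M_{i-1}}$ equals
\[
e^{w_i\rho_i}\left(e^{-g_i}+(1-e^{-g_i})e^{-\rho_i}\right).
\]
This is a convex function of $\rho_i$. It equals $1$ at $\rho_i=0$ and, by \eqref{eq:recursion}, at $\rho_i=\lambda_i$. Hence it is at most $1$, and
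\[
\Prob[\xi_0=0]=\E e^{-\rho_0}\le\E e^{-M_0}\le\cdots\le\E e^{-M_j}=e^{-g_z}.
\]

We now bound $g_z$ from below. Concavity of the logarithm gives $\lambda_i\log(g_i/\lambda_i)\ge\sum_{u<i}\lambda(u,i)\log w_u$. Sum this over $1\le i\le j+1$, and do the same with the definition of $g_i$. Since $\lambda$ is a flow, we get
\begin{equation}\label{eq:telescope}
t\log\frac{t}{2g_z}\le\sum_{i=1}^j\lambda_i\log\frac{g_i}{g_i'}
\qquad\text{and}\qquad
\sum_{i=1}^j(g_i-g_i')=\frac t2-g_z\le\frac t2.
\end{equation}
We claim that
\begin{equation}\label{eq:onenode}
\lambda_i\log\frac{g_i}{g_i'}\le\kappa+\frac52(g_i-g_i').
\end{equation}
By \eqref{eq:recursion},
\[
\int_{g_i'}^{g_i}\frac{dx}{e^x-1}=\psi(g_i')-\psi(g_i)=\psi(\lambda_i).
\]
If $\lambda_i\le5$, then \eqref{eq:onenode} follows by integrating $\frac1x\le\frac12\coth\frac x2=\frac1{e^x-1}+\frac12$ and applying Observation \ref{obs:kappa}. If $\lambda_i>5$, we use $\frac1x\le\frac{e^x}{e^x-1}$, $g_i\le\lambda_i/2$ and $\psi(x)\le\frac1{e^x-1}$ to obtain
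\[
\lambda_i\log\frac{g_i}{g_i'}\le\lambda_ie^{\lambda_i/2}\psi(\lambda_i)\le\frac{\lambda_i}{2\sinh(\lambda_i/2)}\le\frac5{2\sinh(5/2)}<\kappa.
\]
Now \eqref{eq:telescope} and \eqref{eq:onenode} give $g_z\ge\frac t2e^{-5/4}e^{-\kappa h/t}\ge\frac t7e^{-\kappa h/t}$.
\end{proof}

We will apply the lemma to families of cuts. A \termdefine{lattice} is a nonempty family of subsets of $V$ that is closed under unions and intersections. Its smallest and largest members are its \termdefine{bottom} and \termdefine{top}. The nodes in the top but not in the bottom are partitioned into \termdefine{blocks}, two nodes being in the same block if no member separates them. For blocks $W,W'$, write $W\preceq W'$ if every member containing $W'$ contains $W$. By Birkhoff's representation \cite{Birkhoff}, the members are exactly the unions of the bottom with a down-closed set of blocks.

\begin{cor}\label{cor:lattice}
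Let $\cL$ be a lattice with at most $h$ blocks in a network $(V,f)$, and suppose that $f^+(U)\ge a>0$ for all $U\in\cL$. The probability that some member of $\cL$ is closed in $D_t$ is at most $\exp\left(-\frac{at}7e^{-\kappa h/(at)}\right)$.
\end{cor}

\begin{proof}
Since $a>0$, neither $\emptyset$ nor $V$ is a member. In the network $(V,tf)$, contract the bottom to $s$, the complement of the top to $z$, and each block to a node. Add an extra weight $at$ to $(W',W)$ whenever $W\prec W'$. A cut between $s$ and $z$ is either a member of $\cL$ or is left by a pair with extra weight, so its outgoing weight is at least $at$. No pair with extra weight leaves a member of $\cL$. Thus, under the natural coupling, a closed member rules out an open path from $s$ to $z$, and Lemma \ref{lem:percolation} applies.
\end{proof}

\section{Deficient Sets in Random Networks}\label{sec:networks}

In this section all asymptotics are as $t\to\infty$, and the network may depend on $t$.

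\begin{thm}\label{thm:network}
Let $(V,f)$ be an integral network with $N$ nodes in which every family of pairwise disjoint light sets has at most $m$ members. If $\log N\le t^{o(1)}$ and $te^{-\kappa m/t}\to\infty$, then a.a.s.\ no set is deficient in $D_t$.
\end{thm}

After a short first round of exposure, the sets that are still deficient can be covered by $\exp(t^{o(1)})$ lattices. A union bound then handles the sets with $b\ge2$. For the sets with $b=1$ we can afford no union bound, since $te^{-\kappa m/t}$ may grow arbitrarily slowly. We show instead that, apart from a negligible subfamily, they lie in a single lattice with at most $m+t$ blocks.

We may take $m$ to be an integer. The hypothesis implies $\kappa m\le t\log t$. Set
\[
t_0=\frac t{\log t},\qquad t_1=t-2t_0,\qquad L=\lceil\log^3t\rceil.
\]
Then $\kappa(m+t)/t_1=\kappa m/t+O(1)$, so
\begin{equation}\label{eq:t1}
t_1e^{-\kappa(m+t)/t_1}\to\infty.
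\end{equation}
Write $D_t$ as the union of independent multigraphs $D^{(0)},D^{(1)},D^{(2)}$, distributed as $D_{t_0},D_{t_1},D_{t_0}$ respectively.

\begin{claim}\label{clm:firstround}
A.a.s.\ every set $U$ that is deficient in $D^{(0)}$ satisfies $\partial(U)\le L$.
\end{claim}

\begin{proof}
We first show that for each integer $\ell\ge1$, at most $2^m(2N)^{2\ell}$ sets satisfy $\partial(U)\le\ell$. We adapt the contraction argument of Karger and Stein \cite{KS}. The bound is trivial if $N\le m+2\ell$. Otherwise, start with the partition into singletons. Repeatedly choose a pair $(u,v)$ in different parts, with probability proportional to $f(u,v)$, and merge their parts. Stop when $m+2\ell$ parts remain.

When there are $m+i$ parts, at least $i$ are heavy, so the total weight between parts is at least $i/2$. A fixed $U$ with $\partial(U)\le\ell$ is therefore a union of final parts with probability at least
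\[
\prod_{i=2\ell+1}^{N-m}\left(1-\frac{2\ell}i\right)=\binom{N-m}{2\ell}^{-1}\ge N^{-2\ell}.
\]
There are $2^{m+2\ell}$ unions of final parts, which proves the bound.

A deficient set has $b(U)>0$, so $f^+(U)\ge\partial(U)/2$. Fewer than $b(U)\le f^+(U)$ arcs leave it. By \eqref{eq:poisson}, a given $U$ is thus deficient in $D^{(0)}$ with probability at most $e^{-t_0\partial(U)/4}$. The claim fails with probability at most
\[
\sum_{\ell>L}2^m(2N)^{2\ell}e^{-t_0(\ell-1)/4}=o(1),
\]
because $\log N=o(t_0)$ and $m=o(t_0L)$.
\end{proof}

Fix an outcome of $D^{(0)}$ as in the claim, and let $\cF$ be its family of deficient sets. Let $\cF_1$ consist of the members with $b=1$, and $\cF_2$ of those with $b\ge2$. Thus $\cF_1$ is the family of all sets with $b=1$ that are closed in $D^{(0)}$. For any family $\cP$, write
\[
\pi(\cP)=\Prob\left[\text{some member of $\cP$ is closed in }D^{(1)}\right].
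\]
All estimates below are uniform in the outcome of $D^{(0)}$.

\begin{claim}\label{clm:surplus}
If $\cL\subseteq\cF$ is a lattice and $f^+(U)\ge5/4$ for all $U\in\cL$, then $\pi(\cL)\le\exp(-\Omega(t^{1/5}))$.
\end{claim}

\begin{proof}
Let $W_1,\ldots,W_q$ be pairwise incomparable heavy blocks. Let $U$ be the union of the bottom and all blocks strictly below some $W_i$. Adding any subfamily of the $W_i$ to $U$ gives a member of $\cL$, so the union of any subfamily has $\partial\le2L$. On the other hand, the pairs counted in some $\partial(W_i)$ have total weight at least $q/2$, and each is separated by the union of a uniformly random subfamily with probability $1/2$. Hence $q\le8L$.

The set of heavy blocks contained in a member is determined by its maximal elements, so there are at most $(N+1)^{8L}=\exp(t^{o(1)})$ possibilities for it. Fixing this set gives a sublattice whose blocks are unions of light blocks of $\cL$, and so number at most $m$. By \eqref{eq:t1} we have $e^{-\kappa m/t_1}\ge1/t$. Corollary \ref{cor:lattice} therefore bounds $\pi$ on each sublattice by $\exp(-\frac5{28}t_1t^{-4/5})$, and we sum over the sublattices.
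\end{proof}

The next claim uses the standard description of cuts through a residual graph (cf.\ \cite{PQ}).

\begin{claim}\label{clm:residual}\leavevmode
\begin{enumerate}
\item\label{itm:F2} We have $\pi(\cF_2)\le\exp(-\Omega(t^{1/5}))$.
\item\label{itm:certificate} One can assign to each $U\in\cF_1$ a set $R(U)$ of at most $4L$ nodes so that the following holds. Let $U_1,\ldots,U_j,U_1',\ldots,U_j'\in\cF_1$ and $R=\bigcup_iR(U_i)$. If $U_i'\cap R=U_i\cap R$ for all $i$, then $b(\bigcap_iU_i')=b(\bigcap_iU_i)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\delta(U)=b(U)-d^+_{D^{(0)}}(U)$ and $J=\max_U\delta(U)$, so that $0\le J\le L$. Give each arc of $D^{(0)}$ capacity one. Join a new source to each $v$ with $b(v)>0$, and each $v$ with $b(v)<0$ to a new sink, with capacity $|b(v)|$. The cut defined by $U$ has capacity $\frac12\sum_v|b(v)|-\delta(U)$. An integral maximum flow thus leaves a total capacity of $J$ unused at the source, and likewise at the sink.

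Let $b'(v)$ be the unused capacity of the new arc at $v$, with the sign of $b(v)$, and let $b'(v)=0$ if $b(v)=0$. Obtain $D'$ from $D^{(0)}$ by reversing the arcs that carry flow. By conservation of flow,
\begin{equation}\label{eq:residual}
\delta(U)=b'(U)-d^+_{D'}(U)\qquad\text{for all }U\subseteq V.
\end{equation}
The support $Q$ of $b'$ has at most $2L$ nodes. For $U\in\cF$ we have $d^+_{D'}(U)<b'(U)\le L$.

Define the \termdefine{type} of $U$ to be the set $U\cap Q$ together with the set of arcs of $D'$ that leave $U$. At most $4^L(N^2+1)^L$ types occur in $\cF$. An arc leaving a union or an intersection of sets leaves one of these sets, so the sets of a given type form a lattice. By \eqref{eq:residual}, $\delta$ is constant on it.

If this constant is at least $2$, the lattice lies in $\cF_2$. If it is $1$, a member lies in $\cF_2$ exactly when some arc $(u,v)$ of $D^{(0)}$ leaves it, and each choice of $(u,v)$ defines a sublattice. Hence $\cF_2$ is a union of at most $\exp(t^{o(1)})$ lattices. As $f^+\ge b\ge2$ on $\cF_2$, Claim \ref{clm:surplus} gives \ref{itm:F2}.

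For \ref{itm:certificate}, let $R(U)$ consist of $Q$ and the ends of the arcs of $D'$ that leave $U$. Then $b'(U_i')=b'(U_i)$, and every arc of $D'$ leaving $U_i$ leaves $U_i'$. Since $\delta(U_i')=\delta(U_i)=1$, no other arc leaves $U_i'$. So every arc of $D'$ leaving $\bigcap U_i$ or $\bigcap U_i'$ has both ends in $R$. The two intersections agree on $R$, so by \eqref{eq:residual} they have the same value of $\delta$. Both are closed in $D^{(0)}$, so they have the same value of $b$.
\end{proof}

We now remove the unlikely parts of $\cF_1$. Set
\[
r=\lfloor t^{1/40}\rfloor,\qquad\rho=\exp(-t^{1/20}).
\]
A \termdefine{pattern} is a pair $(R,S)$ with $S\subseteq R\subseteq V$ and $|R|\le r$. For a family $\cP$, let $\cP[R,S]=\{U\in\cP:U\cap R=S\}$. Start with $\cP=\cF_1$. While some pattern satisfies $\cP[R,S]\ne\emptyset$ and $\pi(\cP[R,S])<\rho$, delete $\cP[R,S]$ from $\cP$. No pattern is used twice, and there are at most $(2N+1)^r=o(1/\rho)$ patterns. The final family $\cP$ therefore satisfies
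\begin{equation}\label{eq:pruneloss}
\pi(\cF_1)\le\pi(\cP)+o(1),
\end{equation}
and for every pattern,
\begin{equation}\label{eq:pruned}
\cP[R,S]\ne\emptyset\quad\Longrightarrow\quad\pi(\cP[R,S])\ge\rho.
\end{equation}
In the next two claims we assume that $\cP\ne\emptyset$. Let $\cL^*$ be the lattice it generates, which consists of all unions of intersections of members of $\cP$.

\begin{claim}\label{clm:onelattice}
We have $\cL^*\subseteq\cF_1$.
\end{claim}

\begin{proof}
All members of $\cL^*$ are closed in $D^{(0)}$, so we must show that they have $b=1$. By inclusion-exclusion it suffices to treat intersections. Suppose that $U_1,\ldots,U_j\in\cP$ and $\beta=b(\bigcap_iU_i)\ne1$, with $j$ as small as possible. For $\emptyset\ne I\subsetneq\{1,\ldots,j\}$, let $A_I$ be the set of nodes that lie in $U_i$ exactly for $i\in I$. By inclusion-exclusion and minimality,
\[
b(A_I)=\sum_{I'\supseteq I}(-1)^{|I'\setminus I|}\,b\Big(\bigcap_{i\in I'}U_i\Big)=\pm(\beta-1)\ne0.
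\]
These $2^j-2$ disjoint sets are therefore nonempty, and so $j\le\log_2(N+2)\le t^{o(1)}$.

It follows that $R=\bigcup_iR(U_i)$ has at most $r$ nodes. By \eqref{eq:pruned} and Harris's inequality, with probability at least $\rho^j$ each family $\cP[R,U_i\cap R]$ has a member $U_i'$ that is closed in $D^{(1)}$. Since $\rho^j>\pi(\cF_2)$, this happens in some outcome in which no member of $\cF_2$ is closed in $D^{(1)}$.

In that outcome, every set closed in $D^{(0)}\cup D^{(1)}$ has $b\le1$. The identity $b(A\cap B)+b(A\cup B)=b(A)+b(B)$ then shows that the closed sets with $b=1$ form a lattice. Hence $b(\bigcap_iU_i')=1$, and Claim \ref{clm:residual}\ref{itm:certificate} gives $\beta=1$, a contradiction.
\end{proof}

\begin{claim}\label{clm:fewheavy}
The lattice $\cL^*$ has at most $t$ heavy blocks.
\end{claim}

\begin{proof}
Suppose it has more. List the blocks in an order extending $\preceq$, so that the bottom together with any initial segment is a member. The list contains at least $t/(16L)$ disjoint intervals with exactly $8L$ heavy blocks each. One of them has at most $16Lm/t$ light blocks, and hence at most $r$ blocks in all. Let $K$ be the union of its blocks. It is the difference of two nested members of $\cF$, so $\partial(K)\le2L$.

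Some heavy block $W\subseteq K$ therefore exchanges weight at most $1/4$ with $V\setminus K$, counting both directions. It then exchanges weight at least $3/8$ either with the earlier blocks of $K$ or with the later ones. Cutting the list just before or just after $W$, we obtain $U\in\cL^*$ such that $K_0=K\cap U$ and $K_1=K\setminus U$ satisfy
\[
f(K_0,K_1)+f(K_1,K_0)\ge3/8.
\]
Consider the lattice $\cL'=\{U'\in\cL^*:U'\cap K=K_0\}$. If $f(K_0,K_1)\ge1/8$, then $\pi(\cL')\le e^{-t_1/8}$. Otherwise every $U'\in\cL'$ has $f^+(U')=1+f^-(U')\ge5/4$, and Claim \ref{clm:surplus} applies. In both cases,
\begin{equation}\label{eq:unlikely}
\pi(\cL')\le\exp(-\Omega(t^{1/5})).
\end{equation}

Choose one representative node in each block of $K$. Let $u\in K_0$ and $v\in K_1$ be representatives. Since $U$ is a union of intersections of members of $\cP$, some member of $\cP$ contains $u$ but not $v$. By \eqref{eq:pruned} and Harris's inequality, with probability at least $\rho^{r^2}$ there is, for every such pair, a set $U_{uv}\in\cP$ that contains $u$, omits $v$, and is closed in $D^{(1)}$. In that event $\bigcup_u\bigcap_vU_{uv}$ is a closed member of $\cL'$. Thus $\pi(\cL')\ge\exp(-t^{1/10})$, contradicting \eqref{eq:unlikely}.
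\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:network}]
A set that is deficient in $D_t$ belongs to $\cF$. If it belongs to $\cF_1$, it is closed in $D^{(1)}$. If $\cP\ne\emptyset$, the last two claims show that $\cL^*$ has at most $m+t$ blocks and that $f^+\ge1$ on $\cL^*$. Corollary \ref{cor:lattice} and \eqref{eq:t1} then give $\pi(\cP)\le\pi(\cL^*)=o(1)$. Whether or not $\cP$ is empty, \eqref{eq:pruneloss} yields $\pi(\cF_1)=o(1)$.

For $\cF_2$ we use the sprinkling argument of \cite{ACCFR}. Condition on $D^{(1)}\cup D^{(2)}$, and suppose that some $U\in\cF_2$ is deficient in $D_t$. Fewer than $L$ arcs of $D^{(1)}\cup D^{(2)}$ leave $U$. Each belongs to $D^{(2)}$ with probability at least $1/\log t$, independently, so $U$ is closed in $D^{(1)}$ with conditional probability at least $(\log t)^{-L}$. The probability that such a $U$ exists is therefore at most $(\log t)^L\pi(\cF_2)=o(1)$.
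\end{proof}

The theorem applies to regular bipartite graphs with $m=n/k$, by a variant of an observation in \cite[proof of Theorem 2.3]{GKK}.

\begin{observation}\label{obs:light}
In the network of a $k$-regular bipartite graph on $2n$ vertices, any family of pairwise disjoint light sets has at most $n/k$ members. The same holds in every contraction of this network.
\end{observation}

\begin{proof}
A light set $U$ has $|b(U)|<1$, so it has the same number $j\ge1$ of vertices on both sides. If $j<k$, then $k\partial(U)\ge2j(k-j)\ge2(k-1)\ge k$, which is impossible. So $|U|\ge2k$. Disjoint light sets in a contraction lift to disjoint light sets in the original network.
\end{proof}

\section{Hall Sets in Random Subgraphs}\label{sec:subgraphs}

Near time $\log n$, the network of $G$ has far too many nodes for Theorem \ref{thm:network}. This section provides the tools for contracting it. We fix a $k$-regular bipartite graph $G$ on $V=X\cup Y$ with $|V|=2n$, and assume throughout the section that
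\begin{equation}\label{eq:range}
\log n-\log\log n\le t\le e^{\sqrt{\log n}}\qquad\text{and}\qquad n/k\le3t\log t.
\end{equation}
Thus $ne^{-t}\le\log n\le2t$, every fixed power of $t$ is $n^{o(1)}$, and $k=n^{1-o(1)}$. The powers of $t$ below are not optimized.

Following \cite{GLS}, we compare a Hall set with a nearby reference set $W$ and examine the vertices that change sides. An edge is a \termdefine{cross edge} of $W$ if it has exactly one end in $W$, and is \termdefine{parallel} otherwise. The cross edges between $W\cap X$ and $Y\setminus W$ are \termdefine{outgoing}. Write $W^\circ=(X\setminus W)\cup(Y\cap W)$. Each parallel edge has exactly one end in $W^\circ$, each outgoing edge has none, and the other cross edges have two.

\begin{observation}\label{obs:shift}
Let $U$ be a Hall set of $H\subseteq G$, and let $W\subseteq V$. Put $A=(U\sd W)\setminus W^\circ$ and $B=(U\sd W)\cap W^\circ$. Then:
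\begin{enumerate}
\item\label{itm:count} $|A|-|B|<b(W)$.
\item\label{itm:parallel} Every parallel edge of $H$ with an end in $B$ has its other end in $A$.
\item\label{itm:cover} Every outgoing edge of $H$ has an end in $A$.
\end{enumerate}
\end{observation}

\begin{proof}
The first item holds because $0<b(U)=b(W)+|B|-|A|$. An edge violating either of the other two would join $U\cap X$ to $Y\setminus U$.
\end{proof}

We obtain reference sets by the exhaustive sampling method (see, e.g., \cite{AKK}).

\begin{claim}\label{clm:reference}
There is a family $\cW$ of at most $\exp(t^5)$ sets with the following property. For every $U\subseteq V$, some $W\in\cW$ satisfies $|U\sd W|\le5\partial(U)$ and has at most $0.6k+5\partial(U)$ cross edges at each vertex.
\end{claim}

\begin{proof}
For $Q\subseteq V$, let $W_Q$ be the set of vertices with at least $\frac12\log^2n$ neighbors in $Q$. Let $\cW$ consist of the sets $W_Q$ with $|Q|\le4(n/k)\log^2n$. Then $\log|\cW|\le5(n/k)\log^3n\le t^5$.

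Given $U$, form $Q$ by keeping each vertex of $U$ independently with probability $\log^2n/k$. By Chernoff's inequality, with positive probability $W=W_Q$ lies in $\cW$, contains every vertex with at least $0.6k$ neighbors in $U$, and contains no vertex with at most $0.4k$ neighbors in $U$. Each vertex of $U\sd W$ then meets at least $0.4k$ of the $k\partial(U)$ cross edges of $U$, so $|U\sd W|\le5\partial(U)$. A vertex in $W$ has at most $0.6k$ neighbors outside $U$, and a vertex outside $W$ has at most $0.6k$ neighbors in $U$. This gives the degree bound.
\end{proof}

Call $W\in\cW$ \termdefine{stable} if $\partial(W)\le6n^{0.95}$ and every vertex meets at most $2k/3$ cross edges of $W$.

\begin{claim}\label{clm:stable}
A.a.s.\ the following hold for every stable $W$.
\begin{enumerate}
\item\label{itm:expand} Each $B\subseteq W^\circ$ with $t^{30}+f^-(W)/100\le|B|\le5n^{0.95}$ is joined by parallel edges of $G^t$ to more than $21|B|$ vertices.
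\item\label{itm:matching} If $f^+(W)\ge t^{30}$, then $G^t$ contains a matching of at least $1.1f^+(W)$ outgoing edges.
\end{enumerate}
\end{claim}

\begin{proof}
It suffices to bound the failure probability for a fixed $W$ by $O(\exp(-t^{30}))$.

For \ref{itm:expand}, let $\gamma_vk$ be the number of cross edges at $v$. Fix a set $B$ of an admissible size $j$, and let $\nu$ be the number of vertices joined to it by parallel edges of $G^t$. For $u\notin W^\circ$, let $d_u\le j$ be the number of parallel edges of $G$ between $u$ and $B$. Then $\nu$ is a sum of independent indicators with means $1-e^{-td_u/k}$. Since $td_u/k\le1/t$, we have $\E\nu\ge(t-1)\sum_{v\in B}(1-\gamma_v)$. Consequently,
\[
\Prob[\nu\le21j]\le t^{21j}\,\E t^{-\nu}\le t^{21j}e^{-(1-1/t)\E\nu}\le\prod_{v\in B}e^2t^{21}e^{-t(1-\gamma_v)}.
\]
By convexity, $e^{-t(1-\gamma)}\le e^{-t}+\frac32\gamma e^{-t/3}$ for $0\le\gamma\le2/3$. Also $\sum_{v\in W^\circ}\gamma_v=2f^-(W)\le200j$. Hence
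\[
\Sigma:=\sum_{v\in W^\circ}e^{-t(1-\gamma_v)}\le4t+300je^{-t/3}.
\]
The probability that some $B$ of size $j$ fails is at most
\[
\frac{(e^2t^{21}\Sigma)^j}{j!}\le\left(\frac{e^3t^{21}\Sigma}j\right)^j\le e^{-j},
\]
and we sum over $j\ge t^{30}$.

For \ref{itm:matching}, let $\ell=f^+(W)$, so that $G$ has $\ell k$ outgoing edges. At most $24\ell$ vertices meet more than $k/12$ of them. Ignore the at most $(24\ell)^2=o(\ell k)$ edges joining two such vertices. Each remaining outgoing edge intersects at most $2k/3+k/12=3k/4$ outgoing edges, itself included.

Build a matching greedily from the remaining edges as their arcs arrive. While it has fewer than $1.1\ell$ edges, at least $(1-0.825-o(1))\ell k\ge\ell k/10$ edges can be added, so it grows at rate at least $\ell/10$. By \eqref{eq:poisson} with $\mu=t\ell/10$, it fails to reach size $1.1\ell$ by time $t$ with probability at most $e^{-\ell}$.
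\end{proof}

\begin{lem}\label{lem:smallboundary}
A.a.s.\ every Hall set $U$ of $G^t$ satisfies $\partial(U)\le t^{31}$.
\end{lem}

\begin{proof}
A given $U$ is a Hall set with probability at most $e^{-t\partial(U)/2}$, since $b(U)>0$ implies $f^+(U)\ge\partial(U)/2$. Let $\ell\ge n^{0.95}$ be an integer. By Claim \ref{clm:reference}, the number of sets with $\partial(U)\le\ell$ is at most
\[
e^{t^5}\sum_{i\le5\ell}\binom{2n}i\le e^{t^5}n^{\ell/4}\left(1+n^{-1/20}\right)^{2n}\le n^{\ell/4}e^{3\ell}.
\]
As $\sum_{\ell\ge n^{0.95}}n^{\ell/4}e^{3\ell}e^{-t(\ell-1)/2}=o(1)$, a.a.s.\ all Hall sets have $\partial(U)\le n^{0.95}$.

Assume this and the conclusion of Claim \ref{clm:stable}, and let $U$ be a Hall set. The set $W$ given by Claim \ref{clm:reference} has $|U\sd W|\le5n^{0.95}$, and is therefore stable. Define $A,B$ as in Observation \ref{obs:shift}, and let $\ell=f^+(W)$. By part \ref{itm:count} of that observation,
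\begin{equation}\label{eq:AB}
|A|+f^-(W)<\ell+|B|.
\end{equation}
Suppose that $|B|\ge\ell/20+2t^{30}$. Then \eqref{eq:AB} gives $|A|+f^-(W)<21|B|$. In particular, Claim \ref{clm:stable}\ref{itm:expand} applies to $B$, and Observation \ref{obs:shift}\ref{itm:parallel} yields $|A|>21|B|$, a contradiction.

Hence $|B|<\ell/20+2t^{30}$ and $|A|+f^-(W)<1.05\ell+2t^{30}$. If $\ell\ge40t^{30}$, then $|A|<1.1\ell$, so $A$ cannot cover the matching in Claim \ref{clm:stable}\ref{itm:matching}. This contradicts Observation \ref{obs:shift}\ref{itm:cover}. We conclude that $\ell<40t^{30}$, and
\[
\partial(U)\le\ell+f^-(W)+|A|+|B|\le88t^{30}.\qedhere
\]
\end{proof}

Next we find one partition that nearly respects all sets of small boundary. As in \cite{GKK}, we repeatedly split the graph along sparse cuts.

\begin{lem}\label{lem:cells}
There are a partition of $V$ into at most $t^{70}$ \termdefine{cells} and a set $Z\subseteq V$, each of whose vertices is a cell by itself, with the following properties.
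\begin{enumerate}
\item\label{itm:round} If $\partial(U)\le t^{31}$, then some union of cells $W$ satisfies $|U\sd W|\le t^{34}$ and $(U\sd W)\cap Z=\emptyset$.
\item\label{itm:degrees} For $v\notin Z$, let $d_v$ be the number of edges from $v$ to other cells. Then
\[
\max_{v\notin Z}d_v\le\frac k{t^{35}},\qquad\sum_{v\notin Z}d_v\le t^{70}k,\qquad\sum_{v\notin Z}d_v^2\le\frac{5k^2}{t^3}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Start with the single part $V$. As long as some part can be split into two sets of size at least $k$ with at most $t^{31}k$ edges between them, split it. We end with at most $2n/k\le t^2$ parts, and at most $t^{33}k$ edges join different parts. Let $c_v$ count these edges at $v$, and put $Z=\{v:c_v\ge k/t^{36}\}$, so that $|Z|\le2t^{69}$. The cells are the vertices of $Z$ and the nonempty sets $P\setminus Z$, where $P$ is a part.

Let $\partial(U)\le t^{31}$. No part $P$ can be split, so one of $P\cap U$ and $P\setminus U$ has fewer than $k$ vertices. Call it $S_P$. It spans at most $|S_P|^2/4\le k|S_P|/4$ edges, whence $\partial(S_P)\ge|S_P|/2$. Therefore
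\[
\sum_P|S_P|\le2\sum_P\partial(S_P)\le2(t^{31}+2t^{33})\le t^{34},
\]
and $W=U\sd\bigcup_P(S_P\setminus Z)$ satisfies \ref{itm:round}.

For \ref{itm:degrees}, we have $d_v\le c_v+z_v$, where $z_v\le|Z|$ is the number of neighbors of $v$ in $Z$. Moreover, $\sum c_v\le2t^{33}k$ and $\sum z_v\le|Z|k$. This gives the first two bounds, and
\[
\sum_{v\notin Z}d_v^2\le2\cdot\frac k{t^{36}}\cdot2t^{33}k+2|Z|^2k\le\frac{5k^2}{t^3}.\qedhere
\]
\end{proof}

Fix these cells. An edge or arc is \termdefine{internal} if its ends lie in the same cell, and \termdefine{external} otherwise. Let $\Gamma$ be the set of vertices outside $Z$ that meet an external edge of $G^{2t}$. Set
\[
H=G^{\max\{T_I,t\}}.
\]
Since $2ne^{-2t}=o(1)$, a.a.s.\ $T_I\le2t$, and then $G^t\subseteq H\subseteq G^{2t}$.

\begin{lem}\label{lem:local}
A.a.s.\ the following hold.
\begin{enumerate}
\item\label{itm:onearc} Each vertex outside $Z$ meets at most one external arc of $D_t$.
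\item\label{itm:localhall} Each $B\subseteq V\setminus Z$ with $|B|\le t^{34}$ is joined by internal edges of $H$ to at least $|B|$ vertices outside $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:cells}\ref{itm:degrees}, statement \ref{itm:onearc} fails with probability at most $\sum_{v\notin Z}(td_v/k)^2\le5/t$. Also $\E|\Gamma|\le2t^{71}$, so a.a.s.\ $|\Gamma|\le t^{72}$. Condition on the arrivals of all external arcs, and assume this bound.

For $v\notin Z$, call an internal edge $vu$ \emph{good at $v$} if $u\notin\Gamma$. For any fixed set $C$ of at most $t^{34}$ vertices, at least $k(1-1/t)$ good edges at $v$ have their other end outside $C$. The probability that none of them is in $G^t$ is at most $e^{1-t}\le6t/n$.

Suppose that $H\subseteq G^{2t}$, and let $B$ be a minimal set violating \ref{itm:localhall}. It lies within $X$ or within $Y$. If $B=\{v\}$, then $G^t$ has no good edge at $v$. As $v$ is not isolated in $H$, either $v\in\Gamma$ or an internal edge of $G^{2t}$ joins $v$ to $\Gamma$. Such an edge is not good at $v$, so by independence the expected number of these vertices is at most $(1+2t)|\Gamma|\cdot6t/n=o(1)$.

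Now let $|B|=j\ge2$, and let $C$ be the set of vertices outside $\Gamma$ joined to $B$ by internal edges of $H$. By minimality, $|C|=j-1$ and each vertex of $C$ has at least two internal edges of $H$ to $B$. These edges lie in $G^{2t}$, while all edges of $G^t$ that are good at a vertex of $B$ end in $C$. The expected number of such pairs $(B,C)$ is at most
\[
\sum_{2\le j\le t^{34}}2n^{2j-1}\left(\frac{2jt}k\right)^{2j-2}\left(\frac{6t}n\right)^j=12t\sum_{2\le j\le t^{34}}\left(\frac{24j^2t^3n}{k^2}\right)^{j-1}\le n^{-1+o(1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sampling}}\label{sec:proof}

\subsection{Outline}

Both theorems follow from one statement in continuous time.

\begin{thm}\label{thm:continuous}
Let $G$ be a $k$-regular bipartite graph on $2n$ vertices, and let $t=t(n)$ satisfy $\Lambda(t)\to\infty$. Then a.a.s.\ $T_M\le\max\{T_I,t\}$.
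\end{thm}

When $t$ is large, we apply Theorem \ref{thm:network} to $G$ itself. Otherwise there are three steps.
\begin{enumerate}
\item By Lemmas \ref{lem:smallboundary} and \ref{lem:cells}, any Hall set is close to a union of cells.
\item By Lemma \ref{lem:local}, this union of cells is deficient.
\item The network obtained by contracting the cells is small enough for Theorem \ref{thm:network}, so no union of cells is deficient.
\end{enumerate}

\subsection{The proof}

Let $t_-=\log n-\log\log n$. The vertices of $X$ are isolated in $G^{t_-}$ independently, each with probability $\log n/n$. Hence a.a.s.\ $T_I>t_-$.

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
As $\Lambda$ is increasing and a.a.s.\ $T_I>t_-$, we may assume that $t\ge t_-$.

If $t\ge e^{\sqrt{\log n}}$, then $\log(2n)\le t^{o(1)}$. By Observation \ref{obs:light}, Theorem \ref{thm:network} applies to the network of $G$ with $m=n/k$. Thus a.a.s.\ $D_t$ has no deficient set, and $G^t$ has a perfect matching.

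Otherwise \eqref{eq:range} holds, because $\Lambda(t)\ge1$ implies $n/k\le3t\log t$. Contracting the cells of Lemma \ref{lem:cells} gives an integral network with at most $t^{70}$ nodes, whose random arcs are the external arcs of $D_t$. By Observation \ref{obs:light} and Theorem \ref{thm:network}, a.a.s.\ no union of cells is deficient in $D_t$. Assume this, together with the conclusions of Lemmas \ref{lem:smallboundary} and \ref{lem:local}.

Suppose that $H=G^{\max\{T_I,t\}}$ has a Hall set $U$. It is also a Hall set of $G^t$, so $\partial(U)\le t^{31}$. Take the union of cells $W$ from Lemma \ref{lem:cells}\ref{itm:round}, and define $A,B$ as in Observation \ref{obs:shift}. Both sets avoid $Z$, and $|B|\le t^{34}$. All internal edges are parallel with respect to $W$. Hence Lemma \ref{lem:local}\ref{itm:localhall} and Observation \ref{obs:shift}\ref{itm:parallel} give $|A\setminus\Gamma|\ge|B|$.

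Every arc of $D_t$ leaving $W$ is external, so by Observation \ref{obs:shift}\ref{itm:cover} it has an end in $A\cap\Gamma$. By Lemma \ref{lem:local}\ref{itm:onearc}, no two of these arcs share such an end. Consequently,
\[
d^+_{D_t}(W)\le|A\cap\Gamma|\le|A|-|B|<b(W).
\]
So $W$ is deficient, a contradiction. Therefore $H$ has a perfect matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis says that
\[
\Lambda(\log n)=\log n\cdot2^{-n/(k\log_2n)}\to\infty.
\]
It implies that $\frac{\kappa n}{kt_-}-\frac{\kappa n}{k\log n}=O\left(\frac{(\log\log n)^2}{\log n}\right)$, so $\Lambda(t_-)\to\infty$ as well. By Theorem \ref{thm:continuous}, a.a.s.\ $T_M\le\max\{T_I,t_-\}=T_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
Take $t=pk$. Since $2ne^{-t}\to0$, a.a.s.\ $T_I\le t$. By Theorem \ref{thm:continuous}, $G^t$ a.a.s.\ has a perfect matching. Its edge probability is $1-e^{-p}\le p$, so the same holds for $G(p)$.
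\end{proof}

For the first part of Corollary \ref{cor:threshold}, let $m=n/k$ and $t=pk\ge(1+\eps)kp^*$. Then $t-\log n\to\infty$ and $\Lambda(t)\ge t(2m)^{-1/(1+\eps)}$. The last expression tends to infinity: use $t\ge\log n$ when $m\le\log n$, and $t\ge\kappa m/\log(2m)$ otherwise. So Theorem \ref{thm:sampling} applies.

\appendix

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

The following construction is due to Goel, Kapralov and Khanna \cite{GKK}, and was applied to hitting times in \cite{GLS}. We choose its parameters so that each link survives with probability close to $1/2$, which is the case of equality in Observation \ref{obs:kappa}. Write $m=n/k$.

\begin{definition}
Let $a$ be an integer with $1\le a\le\min\{k,m-2\}$, and put $\ell=\lfloor(m-2)/a\rfloor$. Write $k=r_1+\cdots+r_a$ with integers $1\le r_i\le\lceil k/a\rceil$. The graph $F_a$ has two special vertices $x\in X$, $y\in Y$ and $a$ \termdefine{chains}.

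Chain $i$ consists of $\ell$ copies of $K_{k,k}$, each with a matching of size $r_i$ deleted. Call the ends of the deleted edges \emph{ports}. Join $x$ to the $Y$-ports of the first copy, match the $X$-ports of each copy to the $Y$-ports of the next, and join the $X$-ports of the last copy to $y$. These $\ell+1$ sets of $r_i$ edges are the \termdefine{links} of the chain.

This uses $1+a\ell k\le n-k$ vertices on each side. Complete $F_a$ to $2n$ vertices by adding a disjoint $k$-regular bipartite graph.
\end{definition}

The graph $F_a$ is bipartite and $k$-regular. A perfect matching matches $x$ into some chain. Since each copy is balanced, the matching then uses an edge of every link of that chain. A subgraph therefore has no perfect matching if, in each chain, it misses some link entirely.

\begin{lem}\label{lem:chains}
Let $p=o(1)$, $t=pk\to\infty$ and $\Lambda(t)=O(1)$, and set $a=\lceil t/\log2\rceil$. For some $\eta=O(p+1/t)$,
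\[
\Prob[F_a(p)\text{ has no perfect matching}]\ge\exp\left(-4t^\eta\Lambda(t)^{1-\eta}\right).
\]
\end{lem}

\begin{proof}
The hypotheses give $t=o(k)$ and $t=o(m)$, so $F_a$ is defined. A link has at most $1+(\log2)/p$ edges, so it is missed with probability at least $1/2-O(p)$. Each chain has $\ell+1\ge(m-2)/a\ge(1-O(1/t))(m\log2)/t$ links. The probability that none of them is missed is thus at most
\[
\sigma=\exp\left(-(1-\eta)\frac{\kappa m}t\right)=o(1),
\]
for some $\eta=O(p+1/t)$. The chains are independent, so each has a missed link with probability at least $(1-\sigma)^a\ge e^{-4t\sigma}$. Finally, $t\sigma=t^\eta\Lambda(t)^{1-\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
If $p=O(1/\log n)$, then $t^\eta=O(1)$ in Lemma \ref{lem:chains}. This proves \ref{itm:sharpp}.

For \ref{itm:sharphit}, let $t=\log n+\log\log n$. Suppose first that $k\ge n^{1/4}$, and put $p=t/k$. The hypothesis gives $\kappa m/\log n\ge\log\log n+c\log2$, and hence
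\[
\Lambda(t)\le(1+o(1))\,2^{-(1-o(1))c}.
\]
So \ref{itm:sharpp} applies. The graph $G(p)$ a.a.s.\ has no isolated vertices, and it can be realized as a stage of the random graph process. If it has neither an isolated vertex nor a perfect matching, then $\tau_M>\tau_I$.

If $2\le k<n^{1/4}$, take $G=F_2$. A link has at most $\lceil k/2\rceil\le2k/3$ edges, so $G^t$ misses it with probability at least $e^{-2t/3}=n^{-2/3-o(1)}$. Each of the two chains has at least $n^{3/4}/3$ links. Thus a.a.s.\ $T_I\le t<T_M$.
\end{proof}

It remains to prove the second part of Corollary \ref{cor:threshold}. By monotonicity we may take $p=(1-\eps)p^*=o(1)$. If $p^*=\log n/k$, the vertices of $X$ are isolated independently with probability $n^{-1+\eps+o(1)}$, so a.a.s.\ one of them is isolated. Otherwise $t=pk=(1-\eps)\kappa m/\log(2m)$, and $(1-\eps)\log n\le t\le2m$. Hence
\[
\Lambda(t)=t(2m)^{-1/(1-\eps)}\le t^{-\eps}.
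\]
Since $\eta=o(1)$, the probability in Lemma \ref{lem:chains} is $1-o(1)$.

\end{document}
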